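\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\etal}{\emph{et al.}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Within-Triangle Intersection Counting by Merging:\\
A Simpler Proof of the $O(n^{60/31+\eps})$ Decision-Tree Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aronov, de Berg, Cardinal, Ezra, Iacono, and Sharir proved that the
intersection points of two families of $n$ disjoint segments can be counted
inside each of $n$ triangles by an algebraic decision tree of depth
$O(n^{60/31+\eps})$. We give a short proof of their theorem. We reduce the
problem to merging two sorted lists along each line that bounds a triangle.
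This removes the hierarchical cuttings, their overlay, the separate treatment
of long and short objects, and all the counting structures. We also replace
multi-level polynomial partitioning by the basic partition of Guth and Katz.
The resulting tree is deterministic and needs no general position assumption.
\end{abstract}

%======================================================================
\section{Introduction}
%======================================================================

The input to the \emph{within-triangle intersection-counting} problem is a set
$A$ of $n$ pairwise disjoint segments in the plane, a second such set $B$, and
a set $C$ of $n$ triangles. An \emph{intersection point} is a point that is the
only common point of some $a\in A$ and some $b\in B$. The output is the number
of intersection points in each triangle. Chan~\cite{Chan} solved the problem on
the real RAM in $O((n^2/\log^2 n)(\log\log n)^{O(1)})$ time, and observed that
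three other \textsc{3Sum}-hard problems reduce to it in near-linear time:
\begin{enumerate}
\item[(i)] Do three simple polygons have a common point?
\item[(ii)] Do three simple polygons cover a given triangle?
\item[(iii)] Do three families of disjoint segments contain a concurrent
triple, one segment from each?
\end{enumerate}

We work in the algebraic decision-tree model. A \emph{test} returns the sign of
a polynomial of bounded degree in a bounded number of input coordinates, and
only tests are charged. As usual, the constants, including these two bounds,
may depend on $\eps$. Testing the sign of a rational function is allowed too,
since we can multiply it by the square of its denominator. A piece of
information is \emph{known} if it is the same for all inputs consistent with
the tests made so far. Any choice based on known information is free.

Aronov \etal~\cite{ABCEIS} showed that $O(n^{60/31+\eps})$ tests suffice, for
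every $\eps>0$. We are not aware of another proof of this bound, or of a better
bound. (The recent truly subquadratic algorithm for \textsc{3Sum}~\cite{AV}
does not give one, since the hardness reductions start from \textsc{3Sum}.)
Their algorithm overlays two hierarchical cuttings and counts cell by cell. It
has separate procedures for long segments, short segments, short triangles,
cells inside a triangle, and cells crossed by one, two, or three of its edges.
Its central step uses the multi-level partition of Agarwal
\etal~\cite{AAEZ}, which controls points and surfaces simultaneously.

We reprove the theorem with two simplifications. First, we do not count. We
determine the side of every intersection point with respect to every line $c$
bounding a triangle, and then the counts are known. For this it is enough to
merge the order in which $A$ crosses $c$ with the order in which $B$ crosses
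$c$. Second, in the central step we partition points only, with a single
polynomial at each node of the recursion. Surfaces are controlled on average,
and a perturbation keeps all but a constant number of points off the zero set.

\paragraph{Sources of the ideas.}
We keep the mechanism that produces the exponent in~\cite{ABCEIS}: search in
small point sets using only their order types, and obtain all these order types
together by a primal-dual recursion in $\reals^6$. Cardinal and
Sharir~\cite{CS} later used the same kind of search for degeneracy testing. The
mechanism is an algebraic form of Fredman's trick~\cite{Fr}, in the manner of
Barba \etal~\cite{BCILOS}. Walking through pairs of preprocessed blocks goes
back to the \textsc{3Sum} decision tree of Gr{\o}nlund and Pettie~\cite{GP},
and cuttings were first applied to the present problem by Chan~\cite{Chan}.
Constant-degree partitions of perturbed points were used by Agarwal,
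Matou\v{s}ek, and Sharir~\cite{AMS}; see also Rubin~\cite{Ru}.

Section~\ref{sec:order} describes the search by order type.
Section~\ref{sec:main} gives the algorithm and ends with the theorem. No result
of~\cite{ABCEIS} is assumed. The three general facts that we quote from real
algebraic geometry are stated in Section~\ref{sec:batch}.

%======================================================================
\section{Locating a line using the order type}\label{sec:order}
%======================================================================

We identify a non-vertical line $c$ with the linear function $c(x)$ whose graph
it is, and write $s_c$ for its slope. The \emph{side} of a point with respect
to $c$ is ``above'', ``on'', or ``below''.

Let $S$ be a list of $m$ points $z=(x_z,y_z)$, with repetitions allowed. By its
\emph{order type} we mean the signs of
\[
x_{z'}-x_z,\qquad y_{z'}-y_z,\qquad
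[z,z',z'']:=(x_{z'}-x_z)(y_{z''}-y_z)-(x_{z''}-x_z)(y_{z'}-y_z)
\]
for all $z,z',z''\in S$. Suppose that it is known. We want the sides of all
points of $S$ with respect to a query line $c$. The method is a median-level
version of the separating-chain search of~\cite{LP,ABCEIS}.

\paragraph{The median level.}
Put $\ell_z(s)=y_z-sx_z$. The side of $z$ is given by the sign of
$\ell_z(s_c)-c(0)$. If $x_{z'}=x_z$, then $\ell_{z'}-\ell_z$ is a constant of
known sign. Otherwise it vanishes only at the slope $s_{zz'}$ of the line
$zz'$, and its sign on either side of this value is known. Call the numbers
$s_{zz'}$ the \emph{breakpoints} of $z$. Their order is known, including ties,
because
\[
s_{zz''}-s_{zz'}=\frac{[z,z',z'']}{(x_{z'}-x_z)(x_{z''}-x_z)} .
\]
They cut the $s$-axis into open intervals. On each interval, and at each
breakpoint, we know the sign of $\ell_{z'}-\ell_z$ for every $z'$. In
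particular, we know whether $z$ is a \emph{median} there, meaning that
$\ell_z(s)$ is the $\lceil m/2\rceil$th smallest of the $m$ values.

Start with a point $z$ that is a median on its leftmost interval. Suppose that
the current interval ends at $s=s_{zz'}$. We know which points $z''$ satisfy
$\ell_{z''}(s)=\ell_z(s)$. For each of them we can identify $s$ among its
breakpoints: it is $s_{z''z}$, or $s_{z''z'}$ if $z''$ coincides with $z$. The
median value is continuous in $s$, so one of these points is a median on its
interval starting at $s$. Continue with that point and that interval.

Without any tests, this gives an increasing sequence of at most $m^2$
breakpoints. At each of them, and on each interval that they bound, we know a
median $z$ and the signs of all the differences $\ell_{z'}-\ell_z$.

\paragraph{Answering a query.}
Locate $s_c$ in this sequence by binary search, and test the corresponding
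median $z$ against $c$. If $z$ lies on $c$, all sides are now known. If $z$
lies above $c$, so does every $z'$ with $\ell_{z'}(s_c)\ge\ell_z(s_c)$, and
these are at least half of the points. The case of $z$ below $c$ is symmetric.
Repeat with the undecided points, whose order type is also known. Each round
takes $O(\log m)$ tests and there are $O(\log m)$ rounds. This proves the
following.

\begin{lemma}\label{lem:query}
If the order type of $m\ge2$ points is known, then $O(\log^2 m)$ tests
determine their sides with respect to any given non-vertical line.
\end{lemma}

%======================================================================
\section{The algorithm}\label{sec:main}
%======================================================================

Membership in a triangle, open or closed, is determined by the sides of a point
with respect to three lines, and $O(1)$ tests tell us which sides are required.
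This includes a triangle that degenerates to a segment: take its supporting
line and the perpendiculars at its ends. Let $L$ be the set of these lines, over
all triangles of $C$. Our goal is to find all pairs that have an intersection
point, and the side of each such point with respect to each $c\in L$.

Together with the lines supporting the segments of $A\cup B$, we have at most
$5n$ lines. Among $5n+1$ fixed directions, one is parallel to none of them. We
find it by a binary search for each line and rotate it to be vertical. Each
line is now a point of $\reals^2$, given by its slope and intercept, and these
are rational functions of $O(1)$ input coordinates. For a segment $a$, the
symbols $a(x)$ and $s_a$ refer to its supporting line.

\paragraph{Overview.}
We first reduce the goal to merging two known lists for each $c\in L$. We then
cover all the lists by runs taken from about $n/g$ blocks of size at most
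\[
g:=\lceil n^{2/31}\rceil .
\]
For each pair of blocks we learn the order type of the points where their lines
meet. By Lemma~\ref{lem:query}, a merge can then pass through a whole run at
polylogarithmic cost. We use one subroutine, Proposition~\ref{prop:batch}, whose
proof is independent of the rest of the algorithm. For a fixed polynomial $G$
and two lists $P,Q$ of at most $N$ points in $\reals^6$, it finds the signs of
$G$ on all of $P\times Q$ with $O(N^{12/7+\eps})$ tests.

\paragraph{Reduction to merging.}
Sort the lines by slope and the segment endpoints by $x$-coordinate. Then find
the side of every endpoint with respect to every one of the lines, using
Proposition~\ref{prop:batch} with four dummy coordinates. All this takes
$O(n^{12/7+\eps})$ tests.

A segment $a$ \emph{crosses} $c\in L$ if its endpoints lie strictly on opposite
sides of $c$. With $c$ fixed, let $\xi_a$ be the $x$-coordinate of $a\cap c$.
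Let $A_c$ and $B_c$ list the segments of $A$ and of $B$ that cross $c$, in
increasing order of $\xi$. By disjointness, neither list has ties. For
non-parallel $a\in A$ and $b\in B$, let $z_{ab}$ be the common point of their
supporting lines.

\begin{lemma}\label{lem:merge}
After the above tests, the pairs $(a,b)$ that have an intersection point are
known, and the following hold for each $c\in L$.
\begin{enumerate}
\item[(a)] If $a$ and $b$ have an intersection point and one of them does not
cross $c$, then the side of this point is known.
\item[(b)] The lists $A_c$ and $B_c$ are known. So is the sign of
$\xi_b-\xi_a$ for parallel $a\in A_c$, $b\in B_c$.
\item[(c)] For non-parallel $a\in A_c$, $b\in B_c$, the sign of $\xi_b-\xi_a$
and the side of $z_{ab}$ determine each other.
\end{enumerate}
\end{lemma}

\begin{proof}
Non-parallel segments meet if and only if each meets the line of the other.
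Parallel segments have exactly one common point if and only if they are
collinear and one ends where the other begins. These conditions are known, and
so is whether the common point is a given endpoint.

(a) Say $a$ does not cross $c$. Then all points of its relative interior have
the same side, which is determined by the sides of its endpoints.

(b) For any two segments $a,a'$ that cross $c$ we have
\[
a'(\xi_{a'})-a(\xi_{a'})=c(\xi_{a'})-a(\xi_{a'})=(s_c-s_a)(\xi_{a'}-\xi_a).
\]
So their order along $c$ is known whenever both endpoints of $a'$ have the same
side with respect to the line of $a$. This holds for parallel segments. It also
holds for disjoint non-parallel segments, after naming them so that $a'$ misses
the common point of the two lines.

(c) Write $z_{ab}=(x,y)$. Then
$y-c(x)=(s_a-s_c)(x-\xi_a)=(s_b-s_c)(x-\xi_b)$, and hence
\[
\xi_b-\xi_a=\bigl(y-c(x)\bigr)\,\frac{s_b-s_a}{(s_a-s_c)(s_b-s_c)} .
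\]
The last factor is nonzero and its sign is known.
\end{proof}

By (a) and (c), our goal is reached once we have merged $A_c$ with $B_c$,
detecting ties, for every $c\in L$.

\paragraph{Blocks and runs.}
A \emph{run} is a contiguous part of a list. The next lemma is an instance of
the standard random sampling argument~\cite{Cl}.

\begin{lemma}\label{lem:blocks}
For some $k=O((n/g)\log n)$, there are at most $k$ subsets of $A$, called
\emph{blocks}, each of size at most $g$, such that every list $A_c$ is a
concatenation of at most $k$ runs, each contained in a block. The same holds
for $B$.
\end{lemma}

\begin{proof}
We may assume that $n$ is large. Put each segment of $A$ in a sample $R$
independently with probability $\rho=5(\ln n)/g$. From each endpoint of a
segment of $R$, draw vertical walls up and down to the next segment of $R$, or
to infinity. This partitions the plane into $O(|R|+1)$ convex pieces: the
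segments of $R$, relatively open walls, and open, possibly unbounded,
trapezoids.

Each wall or trapezoid is disjoint from $R$ and is defined by at most four
segments or endpoints. So it is one of $O(n^4)$ candidates that depend only on
$A$. A candidate that meets more than $g$ segments of $A$ is disjoint from $R$
with probability at most $(1-\rho)^g\le n^{-5}$. Also, $|R|\le2\rho n$ with
probability at least $1/2$, and a segment of $R$ meets no other segment of $A$.
Thus some $R$ gives $O((n/g)\log n)$ pieces, each meeting at most $g$ segments.

For each piece, let the segments that meet it form a block. By convexity, a
piece meets $c$ in an interval. The members of $A_c$ that cross $c$ in this
interval form a run within that block.
\end{proof}

The statement of the lemma concerns only the lists $A_c$ and $B_c$, which are
known. We can therefore choose the blocks and runs by exhaustive search, with
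no tests. The algorithm never constructs the pieces.

\paragraph{Fredman's trick.}
For a block $\alpha$ of $A$ and a block $\beta$ of $B$, let $S_{\alpha\beta}$
list the at most $g^2$ points $z_{ab}$ with $a\in\alpha$ and $b\in\beta$
non-parallel. Consider three of them, $z_{a_1b_1},z_{a_2b_2},z_{a_3b_3}$.
Multiply each of the three expressions that define the order type by the
positive number $\prod_{i=1}^3(s_{a_i}-s_{b_i})^2$. Each becomes a fixed
polynomial
\[
G\bigl((a_1,a_2,a_3),(b_1,b_2,b_3)\bigr)
\]
in the slopes and intercepts, that is, a polynomial on $\reals^6\times\reals^6$.

Let $P$ list all ordered triples, with repetitions, of segments from a common
block of $A$, and define $Q$ likewise for $B$. Both have size at most
$kg^3=O(ng^2\log n)$. Three applications of Proposition~\ref{prop:batch} to $P$
and $Q$ give the order types of all the lists $S_{\alpha\beta}$ at once, using
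\begin{equation}\label{eq:pre}
O\bigl((ng^2\log n)^{12/7+\eps}\bigr)
\end{equation}
tests.

%----------------------------------------------------------------------
\subsection{The batched sign computation}\label{sec:batch}
%----------------------------------------------------------------------

The \emph{cells} of a nonzero polynomial $f$ on $\reals^6$ are the connected
components of $\{f\ne0\}$. We use the following facts.

\begin{enumerate}
\item[(F1)] \emph{Polynomial partitioning} (\cite{GK}; in this form,
\cite[Section~2]{AMS}). For every finite $P\subset\reals^6$ and integer
$t\ge1$, there are nonzero polynomials $f_1,\dots,f_t$, with degrees summing to
$O(2^{t/6})$, such that each of the $2^t$ sets $\{\pm f_1>0,\dots,\pm f_t>0\}$
contains at most $|P|/2^t$ points of $P$.

\item[(F2)] \emph{Counting cells} (\cite{Wa,BB}; see also
\cite[Section~4]{AMS}). A nonzero polynomial of degree at most $D$ has $O(D^6)$
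cells. The zero set of a nonzero polynomial $h$ meets $O(D^5)$ of them, with a
constant that depends only on $\deg h$.

\item[(F3)] \emph{Computations of constant size} (see~\cite{BPR}). By the
Tarski--Seidenberg theorem, a fixed first-order condition on $O(1)$ real
numbers is semi-algebraic, so it can be decided with $O(1)$ tests. By Hardt's
triviality theorem~\cite{Ha}, every semi-algebraic family of sets
$X_v\subset\reals^j$, $v\in\reals^i$, has two properties: a semi-algebraic
function of $v$ selects a point from each nonempty $X_v$, and ``$p$ and $p'$
lie in the same connected component of $X_v$'' is a semi-algebraic condition on
$(v,p,p')$.
\end{enumerate}

Let $r$ be a large constant power of two, to be chosen in terms of $\eps$ and
$G$. Put $t=6\log_2r$, let $D=O(r)$ be the degree bound in (F1), and let
$K=\binom{D+6}{6}$ be the number of monomials of degree at most $D$. A point
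set is \emph{generic} if no nonzero polynomial of degree at most $D$ vanishes
at $K$ of its points. Equivalently, for any $K$ of the points, the matrix of
values of the monomials has nonzero determinant.

We first find a partition deterministically, by applying (F1) to a sample of
constant size. The sample comes from Matou\v{s}ek's halving method~\cite{Ma}.

\begin{lemma}\label{lem:part}
Let $P\subset\reals^6$ be a generic set of at most $M$ points. With
$O(M^{3/2})$ tests we can specify a nonzero polynomial $f$ of degree at most
$D$, as a semi-algebraic function of $O(1)$ points of $P$, such that each cell
of $f$ contains at most $2M/r^6$ points of $P$.
\end{lemma}

\begin{proof}
A \emph{range} is a set $\{f_1>0,\dots,f_t>0\}$ with all $f_i$ nonzero and of
degree at most $D$. We will find a subset $P'$ of size at most a constant
$m_0$, such that the fractions of $P$ and of $P'$ in any range differ by at
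most $r^{-6}$. Then we apply (F1) to $P'$, select the polynomials by (F3), and
take $f=f_1\cdots f_t$. Each cell of $f$ lies in a range that contains at most
an $r^{-6}$ fraction of $P'$, and the lemma follows.

Start with $P$. While the current set has $m>m_0$ points, divide it into groups
of size $u=2\lfloor m^{1/(2K)}/2\rfloor$, dropping fewer than $u$ leftover
points. Test the determinant of every $K$ points within each group. This takes
at most $mu^{K-1}\le m^{3/2}$ tests. For every set $Y$ of $K-1$ points in a
group, we now know the signs, on that group, of the polynomial $f_Y$ of degree
at most $D$ that vanishes on $Y$. (It is unique up to scaling, and is given by
the determinant.)

Every nonzero polynomial $h$ of degree at most $D$ has, for some $Y$, the same
signs as $f_Y$ or $-f_Y$ on the points of the group outside $Y$. Indeed, while
$h$ has fewer than $K-1$ zeros in the group, take $h'$, not a multiple of $h$,
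that vanishes at these zeros. Replace $h$ by $h+\lambda h'$, with the least
$|\lambda|$ that creates a further zero in the group. This reverses no sign.
Hence all subsets of the group cut out by ranges belong to a known family of at
most $(2u)^{Kt}$ sets.

By Hoeffding's inequality~\cite{Ho}, passing to a random half of the group
changes the fraction in a fixed subset by more than $u^{-1/3}$ with probability
at most $2\exp(-u^{1/3})$. For large $m_0$, some half is therefore good for the
whole family, and choosing it is free. Keep such a half of every group.

This round changes the fraction in any range by at most
$u^{-1/3}+u/m=O(m^{-1/(6K)})$. Since $m$ is at least halved in each round, the
costs sum to $O(M^{3/2})$ and the errors sum to $O(m_0^{-1/(6K)})$. The latter
is at most $r^{-6}$ if $m_0$ is large enough.
\end{proof}

\begin{proposition}\label{prop:batch}
Fix a polynomial $G$ on $\reals^6\times\reals^6$ and $\eps>0$. Given arbitrary
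points $p_1,\dots,p_N$ and $q_1,\dots,q_N$ in $\reals^6$, the signs of all
$G(p_i,q_j)$ can be determined with $O(N^{12/7+\eps})$ tests.
\end{proposition}

\begin{proof}
\emph{Generic inputs.}
We first solve the following problem. Given generic sets $P,Q$ with $|P|\le M$
and $|Q|\le N$, and a further input number $\theta$, decide for every
$(p,q)\in P\times Q$ whether $G(p,q)>\theta$. Let $T(M,N)$ be the number of
tests needed, and assume $M\ge r^6$ and $N\ge r$.

Take $f$ from Lemma~\ref{lem:part}. Fewer than $K$ points of $P$ satisfy $f=0$,
and we test these against all of $Q$. We group the other points by cell,
comparing each with one representative of each cell found so far. By (F3), this
takes $O(M)$ tests.

Say that $q$ \emph{splits} a cell if the truth value of $G(\cdot,q)>\theta$ is
not constant on it. For each $q\in Q$ and each cell with a representative, we
decide this with $O(1)$ tests, again by (F3). If $q$ does not split the cell,
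one test at the representative settles all its points. If it does, then
$G(\cdot,q)-\theta$ is a nonzero polynomial with a zero in the cell, since the
cell is connected. By (F2), each $q$ splits $O(r^5)$ of the $O(r^6)$ cells.

For each cell, list the points $q$ that split it. The lists have total length
$O(Nr^5)$, so we can cut them into $O(r^6)$ parts in all, each of size at most
$N/r$. We also cut the points of $P$ in each cell into at most four parts of
size at most $M/r^6$. Subsets of generic sets are generic, so
\[
T(M,N)\le \kappa r^6\,T(M/r^6,\,N/r)+O(M^{3/2}+N),
\]
where $\kappa$ depends on $\deg G$ but not on $r$. The same inequality holds
with the roles of $P$ and $Q$ exchanged. Applying one after the other gives
\[
T(N,N)\le \kappa^2r^{12}\,T(N/r^7,\,N/r^7)+O(N^{3/2})\qquad(N\ge r^7),
\]
and $T(N,N)=O(1)$ for smaller $N$. Choose $r$ with $\kappa^2\le r^{7\eps}$.
Since $3/2<12/7$, we obtain $T(N,N)=O(N^{12/7+\eps})$.

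\emph{Arbitrary inputs.}
We use a linear symbolic perturbation, as in~\cite{EC}. Assume $N\ge K$, fix
generic points $w_1,\dots,w_N$ independent of the input, and put
\[
p_i(\eta)=p_i+\eta^2w_i,\qquad q_j(\eta)=q_j+\eta^2w_j,\qquad \theta=\eta .
\]
The determinant of any $K$ of the points $p_i(\eta)$ is a polynomial in $\eta$.
Its leading coefficient is the determinant of the corresponding points $w_i$,
which is nonzero. The same holds for the $q_j(\eta)$. So both sets are generic
for all sufficiently small $\eta>0$. Moreover,
$G(p_i(\eta),q_j(\eta))=G(p_i,q_j)+O(\eta^2)$, so for all sufficiently small
$\eta>0$,
\[
G(p_i(\eta),q_j(\eta))>\theta\quad\Longleftrightarrow\quad G(p_i,q_j)>0 .
\]

Run the tree for generic inputs with $\eta$ as a symbol. Each of its tests is a
polynomial of bounded degree in $\eta$. For small $\eta>0$, its sign is that of
its lowest nonzero coefficient, or zero if there is none, and we find this with
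$O(1)$ tests on the original points. The tree is finite, so a single small
$\eta>0$ is consistent with the entire run. We thus learn which $G(p_i,q_j)$
are positive. A second run, with $-G$, tells us which are negative.
\end{proof}

%----------------------------------------------------------------------
\subsection{Completing the algorithm}
%----------------------------------------------------------------------

\paragraph{Merging along the lines of $L$.}
Fix $c\in L$ and merge $A_c$ with $B_c$ in the ordinary way: compare the first
remaining elements, and remove the smaller one, or both if they tie. Whenever
these two elements lie in a pair of runs not seen before, let $\alpha$ and
$\beta$ be the blocks containing the runs, and apply Lemma~\ref{lem:query} to
$S_{\alpha\beta}$ and $c$. This takes $O(\log^2n)$ tests. By
Lemma~\ref{lem:merge}(b) and (c), every comparison between the two runs is then
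known.

The pair of runs changes only when a run is exhausted, so at most $2k$ pairs
occur. All the merges together therefore take
\begin{equation}\label{eq:merge}
O(nk\log^2n)=O\bigl((n^2/g)\log^3n\bigr)
\end{equation}
tests. After them, the side of every intersection point with respect to every
line of $L$ is known, and hence so is every count.

\paragraph{The total cost.}
We have $ng^2=O(n^{35/31})$ and $\frac{35}{31}\cdot\frac{12}{7}=\frac{60}{31}$,
and also $n^2/g\le n^{60/31}$. Adding \eqref{eq:pre}, \eqref{eq:merge}, and the
initial $O(n^{12/7+\eps})$ tests, and rescaling $\eps$, we obtain the main
theorem of~\cite{ABCEIS}.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is a deterministic algebraic decision tree of depth
$O(n^{60/31+\eps})$ with the following behavior. Given two sets $A$ and $B$ of
$n$ pairwise disjoint segments each, and a set $C$ of $n$ triangles in the
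plane, it returns, for every $\Delta\in C$, the number of intersection points
of $A$ and $B$ in $\Delta$.
\end{theorem}

As in~\cite{ABCEIS}, Chan's reductions~\cite{Chan} now give the following.

\begin{corollary}
For every $\eps>0$, problems (i)--(iii) of the introduction have algebraic
decision trees of depth $O(n^{60/31+\eps})$ on inputs of size $n$.
\end{corollary}

%======================================================================
\section{Discussion}
%======================================================================

The hierarchy of cuttings in~\cite{ABCEIS} is there to add up the counts of
cells inside a triangle. The complete bipartite decompositions and two-level
structures are there to count within cells on its boundary. In a decision tree
neither is needed, since the counts are functions of the merged orders. The
distinction between long and short objects also disappears. Triangle edges are
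extended to full lines, and segment endpoints matter only in determining the
lists $A_c$ and $B_c$. After Lemma~\ref{lem:merge}, every test involves
supporting lines only.

Multi-level partitions deal with the points that lie on the zero set of a
partitioning polynomial. Perturbation is the easier alternative, but by itself
it loses the incidences, which is why it gives only a ``boundary-fuzzy''
structure in~\cite{AMS}. Moving the threshold by $\eta$ while the points move
by $\eta^2$, a standard device in real algebraic geometry, recovers the exact
signs.

We do not improve the exponent, and we do not treat the extensions to circular
arcs and distance problems in~\cite{ABCEIS}. Our proof also makes more use of
free computation than the original one, several of whose auxiliary steps are
efficient on the real RAM. It gives no new bound in that model.

\end{document}
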